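\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[DIV=11]{typearea}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DontPrintSemicolon

\title{A Short Proof of the Penalty Bound for Energy Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chatterjee, Henzinger, Krinninger, and Nanongkai proved that an energy game can be solved quickly if its \emph{penalty} is large. Their algorithm approximates the game by rounding the weights, makes the approximation exact by recursively reweighting the graph, and repeats all of this for a sequence of guesses of the penalty.

We show that these steps can be dropped. It suffices to run value iteration once, on the original weights, ignoring all violations below a threshold that is halved from phase to phase. A single lemma, proved by a telescoping sum, gives both the exactness of the output and the dependence on the penalty. For a graph with $n$ nodes, $m$ edges, penalty $P$, and finite minimal energies at most $M$, the running time is $O(mn\log(M/n)+mM/\lceil P\rceil)$, which has one logarithmic factor fewer than the original bound. A separate argument removes the other logarithmic factor too.
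\end{abstract}

\section{Introduction}\label{sec:intro}

Think of an electric van that tours a mountain region. Climbing drains its battery and descending recharges it. At some junctions the driver picks the next road, and at the others an unfriendly dispatcher does. With how much charge must the van set out if it is never to be stranded?

An \emph{energy game} models this question. The road map is a directed graph with $n$ nodes, $m$ edges, and integer edge weights of absolute value at most $W$. Every node is owned by one of two players, Alice and Bob. A token travels through the graph forever. The owner of its current node selects the next edge, and the weight of that edge is added to the energy of the token. Alice wins if the energy stays non-negative. The \emph{minimal energy} $e^*(s)$ is the least initial energy with which she can force a win from node $s$, or $\infty$ if no amount is enough. The task is to compute $e^*(s)$ for all $s$. We are also given an integer $M\geq 1$ such that every finite minimal energy is at most $M$. Any $M\geq nW$ has this property.

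\paragraph{Related Work.}
The value iteration algorithm of Brim et al.~\cite{Brim} solves the problem in $O(mM)$ time. Chatterjee, Henzinger, Krinninger, and Nanongkai~\cite{CHKN} introduced the \emph{penalty} $P$ of a game. Roughly, Bob can play optimally in such a way that every negative cycle open to Alice costs her at least $P$ per edge on average (see Section~\ref{sec:prelim}). Their main theorem states that, without knowing $P$, one can compute all minimal energies in time\footnote{As usual, $\log x$ in a running time means $\max\{1,\log_2x\}$. The bound~\eqref{eq:original} needs this convention because $P$ may exceed $M/n$ and may even be infinite. Arithmetic on integers has unit cost.}
\begin{equation}\label{eq:original}
O\left(mn\left(\log\frac{M}{n}\right)\left(\log\frac{M}{n\lceil P\rceil}\right)+m\frac{M}{\lceil P\rceil}\right).
\end{equation}
Their proof, the only one we are aware of, has four layers. Value iteration is first extended to lists of admissible values. It is then applied to a game with rounded weights, whose minimal energies are shown to approximate the true ones. A recursion based on potential transformations, which must be shown to preserve the penalty and to shift the minimal energies, makes the approximation exact. Finally, an outer loop guesses $P$, tests the result, and restarts if the test fails.

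Dorfman, Kaplan, and Zwick~\cite{DKZ} (see also~\cite{AD}) combined value iteration with scaling of the weights to obtain a faster exponential algorithm. Comin and Rizzi~\cite{CR} sped up a sequence of value iterations by starting each from the result of the previous one. Forster, Skarlatos, and de Vos~\cite{FSV} improved~\eqref{eq:original} to $O(mn)$ for graphs that have no negative cycle at all. Very recently, OpenAI gave a quasipolynomial algorithm~\cite{OpenAI} and also a strongly polynomial one (see the account in~\cite{Comin}) for mean-payoff games, which are polynomial-time equivalent to energy games~\cite{Bouyer}. The best bound derived for mean-payoff games in~\cite{Comin} is $O(m+n^{58.70})$. These bounds do not imply~\eqref{eq:original}, which is close to $mn$ for large penalties, and we do not use them.

\paragraph{Our Contributions.}
Our main contribution is a short proof of the following theorem. It contains the main theorem of~\cite{CHKN}, since its bound is~\eqref{eq:original} with the second logarithmic factor deleted.

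\begin{theorem}\label{thm:main}
There is a deterministic algorithm that takes an energy game and an upper bound $M$ on its finite minimal energies, and returns the minimal energies of all nodes in time
\[
O\left(mn\log\frac{M}{n}+m\frac{M}{\lceil P\rceil}\right).
\]
The penalty $P$ is not part of the input.
\end{theorem}

The algorithm is a double loop that raises one lower bound on $e^*$ in steps of decreasing size. The weights are never changed, so the proof never has to compare two games. The penalty occurs only in the analysis, so nothing has to be guessed or tested. The whole proof is in Section~\ref{sec:threshold}. The only outside fact it relies on is positional determinacy, which is needed to define the penalty in the first place.

Several of the ingredients are borrowed. Raising a lower bound node by node, with counters to locate the next node, is the method of~\cite{Brim}. Tolerating violations below a shrinking threshold is the $\varepsilon$-scaling known from assignment and flow problems~\cite{Bertsekas,GT}. The insight that an error of less than $P$ per edge cannot hide Bob's negative cycles is from~\cite[Section~4]{CHKN}. Our Lemma~\ref{lem:gap} applies this insight to the current lower bound instead of a rounded game, and that is what makes the other layers unnecessary.

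As a supplement, Section~\ref{sec:nolog} shows that a little more work eliminates the logarithm. This extends the $O(mn)$ bound of~\cite{FSV} to all games of penalty $\Omega(M/n)$. That section plays no role in the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:nolog}
The running time in Theorem~\ref{thm:main} can be lowered to $O(mn+mM/\lceil P\rceil)$.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

\paragraph{Energy Games.}
We write $G=(V,E)$ for the graph and $w\colon E\to\mathbb{Z}$ for the weights. Every node has an out-edge, so $m\geq n$. A walk $Q$ has $|Q|$ edges and total weight $w(Q)$. An \emph{energy function} is a map $e\colon V\to\{0,1,2,\ldots\}\cup\{\infty\}$, and we compare energy functions pointwise.

If Alice follows a winning strategy from $u$ with initial energy $e^*(u)<\infty$, then the energy left after the first move must still be enough to win. Hence
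\begin{equation}\label{eq:step}
e^*(u)\geq e^*(v)-w(u,v)\quad
\begin{cases}
\text{for some edge $(u,v)$, if Alice owns $u$,}\\
\text{for every edge $(u,v)$, if Bob owns $u$.}
\end{cases}
\end{equation}
For $e^*(u)=\infty$ this holds trivially.

A \emph{positional strategy} selects one out-edge at each node of a player. The letters $\sigma$ and $\tau$ always denote positional strategies of Alice and Bob, respectively. The \emph{play} of $(\sigma,\tau)$ from $s$ follows a simple path and then repeats a simple cycle $C$ forever. The initial energy that this play requires is
\begin{equation}\label{eq:play}
e_{\sigma,\tau}(s)=
\begin{cases}
\infty & \text{if } w(C)<0,\\
\max_Q\,(-w(Q)) & \text{if } w(C)\geq 0,
\end{cases}
\end{equation}
where $Q$ ranges over the prefixes of the play that are simple paths, including the empty prefix. Positional determinacy~\cite{CdAHS,Bouyer} states that $e^*(s)=\min_\sigma\max_\tau e_{\sigma,\tau}(s)=\max_\tau\min_\sigma e_{\sigma,\tau}(s)$. We call $\tau$ \emph{optimal at $s$} if $e_{\sigma,\tau}(s)\geq e^*(s)$ for all $\sigma$.

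\paragraph{Penalty.}
We use the definition of~\cite{CHKN}. The penalty of a node $s$ is the supremum of the numbers $D\geq0$ with the following property: for some $\tau$ that is optimal at $s$ and for all $\sigma$, the cycle $C$ of the play of $(\sigma,\tau)$ from $s$ has $w(C)\geq0$ or $w(C)/|C|\leq-D$. The penalty $P$ of the game is the least penalty of a node. As the weights are integers, $1/n\leq P\leq\infty$. We set $\lceil\infty\rceil=\infty$ and $M/\infty=0$.

Bob has finitely many positional strategies, so one of them works for all $D<P$. Thus for every node $s$ we can fix a strategy $\tau_s$, optimal at $s$, such that for all $\sigma$ the cycle $C$ of the play of $(\sigma,\tau_s)$ from $s$ satisfies
\begin{equation}\label{eq:penalty}
w(C)\geq0\qquad\text{or}\qquad w(C)/|C|\leq-P.
\end{equation}

\section{Value Iteration Algorithm with a Threshold}\label{sec:threshold}

In this section we prove Theorem~\ref{thm:main}. Let $e$ be an energy function and let $B\geq1$ be an integer, the \emph{threshold}. We call an edge $(u,v)$ \emph{$B$-violated} if
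\[
e(u)<\infty\qquad\text{and}\qquad e(v)-w(u,v)\geq e(u)+B.
\]
A node of Alice is \emph{$B$-active} if all its out-edges are $B$-violated, and a node of Bob is \emph{$B$-active} if at least one of them is. Algorithm~\ref{alg:main} raises active nodes until none is left and then halves the threshold. We call an iteration of its outer loop a \emph{phase} and an iteration of its inner loop a \emph{lift} of $u$.

\begin{algorithm}[ht]
\caption{Value iteration with a threshold}\label{alg:main}
\KwIn{A game $(G,w)$ and an upper bound $M\geq 1$ on its finite minimal energies}
\KwOut{The function $e^*$}
\BlankLine
$e(u)\gets0$ for all $u\in V$, and $B\gets\lceil M/n\rceil$\;
\While{$B\geq1$}{
  \While{some node $u$ is $B$-active}{
    $e(u)\gets e(u)+B$\;
    \lIf{$e(u)>M$}{$e(u)\gets\infty$}
  }
  $B\gets\lfloor B/2\rfloor$\;
}
\KwRet{$e$}
\end{algorithm}

The idea of the analysis is that every phase is short for one of two reasons. While the threshold is above the penalty, the lifts are large. Once it is below the penalty, the following lemma shows that $e$ has only a small distance left to go.

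\begin{lemma}\label{lem:gap}
If $B-1<P$ and no node is $B$-active for the energy function $e$, then $e^*\leq e+n(B-1)$.
\end{lemma}

We derive the theorem from the lemma in Section~\ref{sec:proof-main} and prove the lemma in Section~\ref{sec:proof-gap}.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

\paragraph{Correctness.}
We claim that $e\leq e^*$ at all times. This is true initially. Suppose that it is true just before a lift of $u$. Some edge $(u,v)$ is $B$-violated and also satisfies the inequality in~\eqref{eq:step}, because, whoever owns $u$, one of these two conditions holds for all out-edges and the other for at least one. Therefore
\[
e^*(u)\geq e^*(v)-w(u,v)\geq e(v)-w(u,v)\geq e(u)+B.
\]
If the right-hand side exceeds $M$, then $e^*(u)=\infty$ by the assumption on $M$. So the lift preserves $e\leq e^*$.

The last phase has $B=1$. Since $P>0$, Lemma~\ref{lem:gap} gives $e^*\leq e$ at its end, and the algorithm returns $e^*$.

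\paragraph{Running Time.}
We store for each edge whether it is $B$-violated, for each node the number of its $B$-violated out-edges, and a doubly linked list of the $B$-active nodes. These are built in $O(m)$ time at the start of a phase. A lift of $u$ affects only the edges incident to $u$, so it takes time proportional to their number. Hence a phase in which each node is lifted at most $k$ times takes $O(m(k+1))$ time.

There are $O(\log(M/n))$ phases. In a phase with threshold $B$, each node is lifted at most $M/B+1$ times, since only values in $[0,M]$ are lifted. In particular, the first phase takes $O(mn)$ time. The other phases are of two kinds.
\begin{itemize}
\item \emph{Phases with $2B\geq P$.} Here $2B\geq\lceil P\rceil$, and $M/B$ at least doubles from one phase to the next. So the terms $M/B$ of these phases add up to at most $4M/\lceil P\rceil$.
\item \emph{Phases with $2B<P$.} The preceding phase had a threshold $B'$ with $B'-1\leq2B<P$. By Lemma~\ref{lem:gap}, it ended with $e^*\leq e+2nB$. Since $e$ never exceeds $e^*$, each node is lifted at most $2n$ times in the current phase, which therefore takes $O(mn)$ time.
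\end{itemize}
The total time is $O(mn\log(M/n)+mM/\lceil P\rceil)$. \qed

\subsection{Proof of Lemma~\ref{lem:gap}}\label{sec:proof-gap}

Fix a node $s$. We may assume that $e(s)<\infty$. As no node is $B$-active, Alice has a strategy $\sigma$ that selects no $B$-violated edge, and Bob has no such edge to select. By induction and integrality, $e$ is finite along the play of $(\sigma,\tau_s)$ from $s$, and every edge $(u,v)$ of this play satisfies $w(u,v)\geq e(v)-e(u)-(B-1)$. Summing over a segment $Q$ of the play that leads from $x$ to $y$, we get
\[
w(Q)\geq e(y)-e(x)-|Q|(B-1).
\]
For the cycle $C$ of the play this gives $w(C)/|C|\geq-(B-1)>-P$, so $w(C)\geq0$ by~\eqref{eq:penalty}. For a simple prefix $Q$ it gives $-w(Q)\leq e(s)+n(B-1)$, because $e(y)\geq0$ and $|Q|<n$. By the optimality of $\tau_s$ and by~\eqref{eq:play}, we conclude that $e^*(s)\leq e_{\sigma,\tau_s}(s)\leq e(s)+n(B-1)$. \qed

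\section{Removing the Logarithmic Factor}\label{sec:nolog}

We now turn to the supplementary Theorem~\ref{thm:nolog}. After the first phase with $B-1<P$, Lemma~\ref{lem:gap} shows that all nodes of infinite minimal energy have been found. From there we finish by updating all nodes in parallel. A \emph{sweep} turns an energy function $e$ into the function $e'$ given by
\[
e'(u)=\max\Bigl\{e(u),\ \operatorname*{opt}_{(u,v)\in E}\bigl(e(v)-w(u,v)\bigr)\Bigr\},
\]
where $\operatorname{opt}$ is $\min$ at Alice's nodes and $\max$ at Bob's. A sweep takes $O(m)$ time, and by~\eqref{eq:step} it preserves $e\leq e^*$. Parallel updates are also the method of~\cite{FSV}. We bound their number by cutting a long walk into cycles, as Zwick and Paterson~\cite{ZP} do for mean-payoff games; see~\cite{AGKS} for related bounds.

\begin{lemma}\label{lem:sweeps}
Let $e_0\leq e^*$ be an energy function that is infinite wherever $e^*$ is, and let $e_j$ be the result of applying $j$ sweeps to $e_0$. Then $e_k=e^*$ for every integer $k\geq n+M/P$.
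\end{lemma}

\subsection{Proof of Theorem~\ref{thm:nolog}}

Run Algorithm~\ref{alg:main}. After each phase with $B\geq2$, apply $n+\lceil2M/B\rceil$ sweeps to a copy of $e$. If the result has no $1$-active node, return it and stop. Such a result is at most $e^*$, and it is at least $e^*$ by Lemma~\ref{lem:gap}, so the output is correct.

No phase follows a phase with $B-1<P$. This is clear for $B=1$. For $B\geq2$ we have $P>B/2$, and $e$ is infinite wherever $e^*$ is by Lemma~\ref{lem:gap}. Thus the sweeps produce $e^*$ by Lemma~\ref{lem:sweeps}, and $e^*$ has no $1$-active node by~\eqref{eq:step}.

A phase and its sweeps take $O(mn+mM/B)$ time. For the first phase this is $O(mn)$. Every later phase has $B\leq M/n$, so it takes $O(mM/B)$ time. It is executed only if the preceding threshold $B'$ satisfies $B'-1\geq P$, which implies $2B\geq P$. As in Section~\ref{sec:proof-main}, such phases take $O(mM/\lceil P\rceil)$ time in total. \qed

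\subsection{Proof of Lemma~\ref{lem:sweeps}}

Suppose that $e_k(s)<e^*(s)$. Let $H$ be the graph obtained from $G$ by deleting the edges of Bob that $\tau_s$ does not select, and let $f(v)=\min_\sigma e_{\sigma,\tau_s}(v)$ be the minimal energy of $v$ in $H$. Then $f\leq e^*$ and $f(s)=e^*(s)$. Since Bob has no choices left in $H$, every edge $(u,v)$ of $H$ satisfies
\begin{equation}\label{eq:oneplayer}
f(u)\leq\max\{0,\,f(v)-w(u,v)\}.
\end{equation}

We trace the value $e_k(s)$ back through the sweeps. Taking a minimizing edge at Alice's nodes and the edge of $\tau_s$ at Bob's, we obtain a walk $s=v_0,v_1,\ldots,v_k$ in $H$ such that the numbers $a_i=e_{k-i}(v_i)$ satisfy $a_i\geq a_{i+1}-w(v_i,v_{i+1})$. As $a_0$ is finite, so are all $a_i$. Hence $e_0(v_i)$ is finite, and $f(v_i)\leq e^*(v_i)\leq M$.

Define the \emph{slack} of an edge $(u,v)$ of the walk as $r(u,v)=f(v)-w(u,v)-f(u)$, and let $g_i=f(v_i)-a_i$. Then
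\[
g_0\geq1,\qquad g_{i+1}\geq g_i+r(v_i,v_{i+1}),\qquad g_k\leq M.
\]
If $g_i\geq1$, then $f(v_i)\geq1$, and so $r(v_i,v_{i+1})\geq0$ by~\eqref{eq:oneplayer}. By induction, $f\geq1$ along the whole walk, all slacks are non-negative, and their sum is at most $g_k-g_0<M$.

Cut simple cycles out of the walk until a simple path remains. These cycles have at least $k-n+1>M/P$ edges in total. Let $C$ be one of them. Its slacks add up to $-w(C)$, so $w(C)\leq0$. If $w(C)=0$, then all its slacks vanish. Alice could then start at a node $u$ of $C$ with energy $f(u)-1$ and follow $C$ forever, holding energy $f(v)-1\geq0$ at each node $v$. This contradicts the definition of $f(u)$, so $w(C)<0$.

Finally, a path in $H$ from $s$ to $C$ with the fewest edges, followed by $C$ repeated forever, is the play of $(\sigma,\tau_s)$ for some $\sigma$. By~\eqref{eq:penalty}, the slacks of $C$ therefore add up to at least $P|C|$. Summing over the cycles, we find that the total slack of the walk exceeds $M$, a contradiction. \qed

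\section{Conclusion}

The penalty bound of Chatterjee et al.\ is attained by value iteration on the unmodified game, provided that large violations are repaired before small ones. The only property of the penalty that is needed is Lemma~\ref{lem:gap}: an energy function that is nearly feasible cannot lie far below the minimal energies. Removing the last logarithm required a second kind of update and a second lemma. It would be interesting to know whether a single rule for choosing the next lift achieves $O(mn+mM/\lceil P\rceil)$ time.

\end{document}
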